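\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\bp}{\noindent\textbf{Proof. }}
\newcommand{\ep}{\hspace{\stretch{1}}$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\iE}{\mathcal{E}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iG}{\mathcal{G}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\tH}{\widetilde H}

\begin{document}

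\title{Self-similar sets, Julia sets and limit sets which are positive and
$\sigma$-finite for a translation invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every self-similar subset of $\RR$ of dimension less than $1$,
with arbitrary overlaps, has positive and $\sigma$-finite measure for some
translation invariant Borel measure. The same holds for irreducible
self-similar subsets of $\RR^d$ of dimension less than $d$, and for all Julia
sets of rational maps and limit sets of Kleinian groups of dimension less than
$2$ (less than $1$ if they lie in a line). For these classes this answers a
question of Elekes and Keleti. We also prove that the badly approximable
numbers, unlike the Liouville numbers, carry such a measure, although no
Hausdorff measure has this property.
\end{abstract}

\insert\footins{\footnotesize{MSC codes: Primary 28C10, 28A80; Secondary
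28A78, 37F35, 11J83}}
\insert\footins{\footnotesize{Key Words: translation invariant Borel measure,
self-similar set, Julia set, Kleinian group, badly approximable numbers}}

\section*{Introduction}

A fractal produced by a simple rule is expected to come with a measure that
gives the same size to parts which are translates of each other. For a
self-similar set with the open set condition Hausdorff measure does this
\cite{Hu}, and for many Kleinian limit sets and Julia sets either Hausdorff or
packing measure does \cite{Su,DU}. Without separation or uniform expansion
these measures can fail. Overlapping self-similar sets often have zero
Hausdorff measure in their dimension \cite{PSS}, and their packing measure may
vanish too \cite{Or}. For some geometrically finite Kleinian groups the
Patterson--Sullivan measure is neither a Hausdorff nor a packing measure, even
if gauge functions are allowed (see \cite{Si}). It is therefore reasonable to
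insist on the invariance only.

\begin{dfn}\upshape
A Borel set $B\subset\RR^d$ is \emph{measured} if there is a translation
invariant Borel measure on $\RR^d$ for which $B$ is positive and
$\sigma$-finite.
\end{dfn}

The measure need not be $\sigma$-finite on the whole space. The first nonempty
sets that are not measured were constructed by Larman \cite{La} and Davies
\cite{Da}, and the set of Davies is compact. Elekes and Keleti \cite{EK}
answered a question of Mauldin by showing that the Liouville numbers form such
a set. M\'ath\'e \cite{Ma} settled the problems listed at the end of their
paper, and found compact sets that are not even countable unions of measured
sets. The problem with which \cite{EK} begins points in the other direction. It
is stated there informally, and can be put as follows.

\begin{que}\label{question}
(Elekes and Keleti) Are sets of regular structure, such as self-similar sets
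and the limit sets of conformal dynamics, always measured? Is there a common
reason for this?
\end{que}

As far as we know, the positive results for these classes all identify a
specific measure under additional hypotheses, such as separation, typical
parameters or control of the cusps and critical orbits. Besides the papers
above we mention that Elekes, Keleti and M\'ath\'e \cite{EKM} extended the
natural measure of a self-affine Sierpi\'nski sponge to an invariant measure.

Our main results, Theorems \ref{selfsim} and \ref{julia}, need no hypothesis of
this kind. The first says that \emph{every self-similar subset of $\RR$ of
dimension less than $1$ is measured}, as is every self-similar subset of
$\RR^d$ of dimension less than $d$ whose linear parts act irreducibly. The
second says that \emph{every Julia set and every Kleinian limit set is
measured if its dimension is less than that of its affine hull}. Sets of
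positive Lebesgue measure in their affine hull are obviously measured. So in
these classes Question \ref{question} remains open only for nullsets of full
dimension. In Theorem \ref{bad} we treat one classical nullset of full
dimension by another method: the set of badly approximable numbers is measured,
but not by any Hausdorff measure.

The common reason is Theorem \ref{criterion}. The negative results of
\cite{Da,EK} rest on finding many translates of a subset inside the given set.
We show, conversely, that a set is measured if none of its open pieces can be
translated into it in many ways, even allowing a small proportion of failures.
To verify this condition we suppose that it fails, and insert the resulting
random translations between the maps of the dynamics. This produces so many
points of the set that its dimension must be almost full.

The principle that a rich family of self-embeddings forces large dimension is
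due to Hochman \cite{Ho2}, who proved it on the line for families of positive
dimension. Our families may have dimension zero and give only partial
embeddings, so a different argument is needed. In one case we use the idea,
familiar from \cite{Ho1}, that a sum of many independent terms of the same size
is almost Gaussian and so has almost full entropy at its own scale. We do not
use the recent solution of the exact overlaps conjecture (see \cite{KK}).

Throughout, $\dim$ is Hausdorff dimension, $|T|$ is the cardinality of a finite
set $T$, and $\FF$ stands for $\RR$ or $\CC$, identified with $\RR^d$ for $d=1$
or $2$. A \emph{piece} of a set is a nonempty relatively open subset. A
probability measure is \emph{$\eta$-diffuse} if every point has mass at most
$\eta$. A family of linear maps is \emph{irreducible} if it has no common
invariant subspace other than $\{0\}$ and $\RR^d$.

\section{A sufficient condition}

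In this section we construct the invariant measures.

\begin{dfn}\upshape\label{escape}
Let $X,K\subset\RR^d$ be compact. We say that $X$ \emph{escapes from} $K$ if
there is $\delta>0$ with the following property. For every piece $U$ of $X$
there is $\eta>0$ such that for every $\eta$-diffuse probability measure $\nu$
on $\RR^d$ some $x\in U$ satisfies $\nu(K-x)<1-\delta$.
\end{dfn}

It is enough to consider measures $\nu$ on a fixed ball containing $K-X$, since
the mass outside this ball can be spread uniformly over the ball.

\begin{thm}\label{criterion}
Let $B\subset\RR^d$ be the union of the compact sets $K_1,K_2,\dots$. Suppose
that a nonempty perfect compact set $X\subset B$ escapes from every $K_n$. Then
$B$ is measured.
\end{thm}

We need two lemmas, the first of which serves to prove the second.

\begin{lem}\label{minimax}
Suppose that $X$ escapes from $K$ with constant $\delta$, and let $U$ be a
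piece of $X$. Then there is a nonempty finite set $S$ with the following
property. For every $\rho>0$ there is a finitely supported probability measure
$\mu$ on $U$ such that $\mu(K-t)\le1-\delta$ whenever $\dist(t,S)\ge\rho$.
\end{lem}

\begin{lem}\label{cantor}
Under the assumptions of Theorem \ref{criterion} there are a compact set
$P\subset X$, a probability measure $\mu$ on $P$ and a countable set $S$ such
that
\begin{enumerate}[(i)]
\item $\mu(B-t)=0$ for every $t\notin S$,
\item $\mu(P-t)=0$ for every $t\ne0$.
\end{enumerate}
\end{lem}

Theorem \ref{criterion} follows at once. The formula
\begin{equation}\label{sum}
\mu^*(A)=\sum_{t\in\RR^d}\mu(A-t)
\end{equation}
defines a translation invariant Borel measure. By \textit{(ii)} every translate
of $P$ has measure $1$, and by \textit{(i)} the set $B\setminus(P+S)$ has
measure $0$.

\medskip

\bp
(Lemma \ref{minimax}) Suppose that every $S$ fails for some $\rho$. The set
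$T=\{t\in K-X:\dist(t,S)\ge\rho\}$ is compact. For finitely supported $\mu$ on
$U$ and probability measures $\nu$ on $T$, the integral
$\int\mu(K-t)\,d\nu(t)$ is affine in each variable and upper semicontinuous in
$\nu$. By the minimax theorem \cite{Fan} there is therefore a $\nu$ with
$\nu(S)=0$ and
\begin{equation}\label{stay}
\nu(K-x)\ge1-\delta\quad\text{for every }x\in U.
\end{equation}
Choose such measures $\nu_1,\dots,\nu_k$ successively, each time including in
$S$ all atoms of mass greater than $\eta/2$ of the earlier ones. For
$k\ge2/\eta$ their average is $\eta$-diffuse and satisfies (\ref{stay}), a
contradiction.
\ep

\bp
(Lemma \ref{cantor}) Let $\delta_n$ be the constant belonging to $K_n$. We
build a finitely branching tree whose nodes are closures of pieces of $X$. The
root $X$ has level $1$. When a node $V$ of level $k$ is created, let $S_V$ be
the union of the sets given by Lemma \ref{minimax} for the relative interior of
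$V$ and for $K_1,\dots,K_k$. We subdivide the nodes one at a time, level by
level, and in lexicographic order within a level.

Suppose it is the turn of $V$, of level $k$. Choose $\rho_V<1/k$ smaller than
all earlier such numbers, and smaller than half the distance between any two
distinct points of $\bigcup S_{V'}$, where $V'$ runs over \emph{all nodes
created so far}. Take a convex combination of the $k$ measures given by Lemma
\ref{minimax} for $\rho_V$, the $n$th having coefficient at least $2^{-n}$.
Near each of its atoms put four children of $V$, all children being disjoint
subsets of $V$ of diameter less than $1/k$. Group the four into two pairs, and
give each pair half the mass of the atom as its weight. By compactness, if the
children are close enough to the atoms then the following holds.
\begin{itemize}
\item[$(*)$] If $n\le k$ and $\dist(t,S_V)\ge\rho_V$, then the pairs both of
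whose members miss $K_n-t$ have total weight at least $2^{-n}\delta_n$.
\end{itemize}

Put $S=\bigcup_VS_V$. Now select one member of every pair in the tree. The
branches through selected nodes form a compact set $P$, and the weights, used
as transition probabilities, define a nonatomic probability measure $\mu$ on
$P$.

We show that \textit{(i)} holds for every selection. Let $\mu(K_n-t)>0$. By
$(*)$, for $\mu$-a.e.\ point of $K_n-t$ all but finitely many nodes $V$ on its
branch satisfy $\dist(t,S_V)<\rho_V$. For such a node let $a_V$ be the point of
$S_V$ nearest to $t$. Take two distinct branches $(V_k)$ and $(V'_k)$ with this
property, the first preceding the second. For large $k$ the nodes
\[
V_k,\ V'_k,\ V_{k+1},\ V'_{k+1},\dots
\]
are subdivided in this order, and each of them already exists when the previous
one is subdivided. If $V,V'$ are consecutive terms then
$|a_V-a_{V'}|<2\rho_V$, so $a_V=a_{V'}$ by the choice of $\rho_V$. As
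$a_{V_k}\to t$, we get $t\in S$.

Finally, make the selections by independent fair coin tosses, fix $t\ne0$, and
choose $x$ according to $\mu$. Given $x$, the tosses for the pairs not met by
its branch are still independent and fair. The point $x+t$ can lie in $P$ only
if infinitely many of them have prescribed outcomes. Hence
$\EE\,\mu(P-t)=0$. So almost every selection satisfies \textit{(ii)} for all
$t\in S\setminus\{0\}$, and the other $t$ are covered by \textit{(i)}.
\ep

\section{A lower bound for the dimension}\label{sec-dim}

Suppose that (\ref{stay}) holds for a very diffuse $\nu$. We can map $K$ into
$U$, add a random translation, and usually land in $K$ again. Repeating this,
we obtain a random point of $K$. Each translation has a tiny random part, which
perturbs the final point at a much finer scale. A perturbation at a given scale
may come from any of a large number of earlier steps. If the derivatives at
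these steps are well distributed, the perturbation is spread almost uniformly.

In this section we make this precise. Let $G$ be a closed, non-discrete,
irreducible group of linear similarities of $\RR^d$. The next definition
describes $R$ consecutive steps, each contracting by about $e^{-C}$. The
translation in step $l$ is $u_l+s_l$, with $s_l$ tiny. A few steps are
inactive, either because the translation fails or because they are used to
bring the total derivative close to a prescribed value $L$.

\begin{dfn}\upshape\label{scheme}
Let $0<\beta<1/20$, let $A$ and $R$ be positive integers with $A$ dividing $R$,
let $C>0$ and put $n=AC$. For linear maps write $L'\approx L$ if
$\|L'-L\|\le e^{-2n}\|L\|$. A \emph{scheme} for a closed set $K\subset\RR^d$
with these parameters consists of the following (Borel measurable) data.
\begin{enumerate}[(i)]
\item A closed ball $W$ meeting $K$, a number $\e_0>0$, an element $b\in G$
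with $\|b\|=e^{-C}$, and a set $\Theta\subset G$ with
$|\Theta|\le e^{\beta n/A^2}$ and $|\log\|\theta\||\le C/4$ for
$\theta\in\Theta$. We require $\Theta=\{I\}$ unless $G=\FF^*$.
\item For every $u=(u_0,\dots,u_{R-1})\in(\RR^d)^R$ and $0\le l<R$, an element
$B_l(u)\in G$ with $|\log\|B_l(u)\|-C(R-l)|\le C$.
\item For every $u$, a family $\iF(u)$ of at most $e^{\beta RC}$ maps
$F(x,s)\in\RR^d$, defined for $x\in W$ and $s=(s_0,\dots,s_{R-1})$ with
$|s_l|\le\e_0$. They are $\frac12$-Lipschitz in $x$, and their first and second
derivatives are bounded uniformly in $u$. Each $F$ comes with a set of
\emph{active} indices $l$ and does not depend on the other $s_l$.
\item A rule which, given $x\in K\cap W$, $u$, $s$ and $L\in G$ with
$|\log\|L\|+RC|\le C$, chooses $F\in\iF(u)$ and $\theta\in\Theta$ such that at
the point $(x,s)$ we have $F\in K\cap W$, $D_xF\in G$,
\[
\theta\, D_xF\approx L,\qquad\text{and}\qquad
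D_{s_l}F\approx D_xF\, B_l(u)\quad\text{for every active }l.
\]
\end{enumerate}
The scheme \emph{accepts} a probability measure $\nu$ if the following holds
for all fixed $x$ and $L$. Whenever the pairs $(u_l,s_l)$ are independent,
$|s_l|\le\e_0$ and each $u_l+s_l$ has law $\nu$, the expected number of
inactive indices is at most $\beta R/A$.
\end{dfn}

\begin{thm}\label{dimension}
For every $0<\beta<1/20$ there are $A$ and $C_0$, depending only on $\beta$ and
$G$, with the following property. Suppose that $K$ has a scheme with parameters
$\beta$, $A$, some $R$ and some $C\ge C_0$. Suppose that for every $\eta>0$ it
accepts an $\eta$-diffuse measure on a fixed ball. Then
$\dim K\ge(1-16\beta)d$.
\end{thm}

The proof uses two lemmas. The first extracts the tiny random part of a
translation, and the second supplies well distributed derivatives.

\begin{lem}\label{lacunary}
Given a ball, an integer $N\ge2$ and $0<\e_1\le1/4$, there is $\eta>0$ such
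that every $\eta$-diffuse probability measure $\nu$ on the ball is the law of
$u+s(J)$. Here $(u,s(1),\dots,s(N))$ is a random vector, and $J$ is independent
of it and uniform on $\{1,\dots,N\}$. For some constant $\rho>0$, with
probability at least $1/2$ we have
\[
|s(1)|\le\e_1,\qquad |s(j+1)|\le\e_1|s(j)|\quad(j<N),\qquad|s(N)|\ge\rho,
\]
and otherwise all $s(j)$ are zero.
\end{lem}

\begin{lem}\label{random}
There are a random element $g$ of a compact subset of $G$ and a constant $c_0$
with the following property. Let $O_1,\dots,O_p$ be linear similarities, let
$w_1,\dots,w_p$ be vectors with $\|O_j\||w_j|\ge r>0$, and let $g_1,\dots,g_p$
be independent copies of $g$. Then there is an event $E$ such that
\[
\PP\Big(E\text{ and }\Big|\sum_jO_jg_jw_j-y\Big|\le\rho\Big)\le(c_0\rho/r)^d
\quad\text{for all }y\text{ and }\rho,
\]
and $\PP(E)\to1$ uniformly as $p\to\infty$. The event does not change if all
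$O_j$ are multiplied from the left by the same similarity. If $G=\FF^*$ then
$E$ is the whole space.
\end{lem}

\bp
(Lemma \ref{lacunary}) A finite set of diameter $D>0$ has a subset of diameter
at most $\e_1D/4$ containing a fixed proportion of its points, and also a point
at distance at least $D/4$ from this subset. We iterate this $N$ times,
starting from a set of diameter at most $\e_1$. It follows that for some $M$,
any $M$ distinct points of the ball include distinct points $u,t_1,\dots,t_N$
with $|t_1-u|\le\e_1$ and $|t_{j+1}-u|\le\e_1|t_j-u|$.

Take $4M$ independent samples from $\nu$. For small $\eta$ they are distinct
with probability at least $0.9$, and then we can greedily cover three quarters
of them by disjoint tuples $(t_1,\dots,t_N)$ as above. Pick one of the $4M$
samples uniformly; its law is $\nu$. If it is the $J$th member of a tuple with
$|t_N-u|\ge\rho$, put $s(j)=t_j-u$. Otherwise let $u$ be the sample itself, let
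$s(j)=0$, and choose $J$ independently. For small $\rho$ the first case has
probability at least $1/2$.
\ep

\bp
(Lemma \ref{random}) If $G=\FF^*$, let $g$ be uniform on $\{1\le|g|\le2\}$.
Otherwise take $Z\ne0$ in the Lie algebra of $G$. For unit vectors $w$ and $e$,
irreducibility gives $h'\in G$ with $Zh'w\ne0$, and then $h\in G$ with
$\langle hZh'w,e\rangle\ne0$. By compactness there are $\gamma>0$ and finitely
many pairs $(h,h')$ such that for all unit $w,e$ one of the pairs satisfies
$|\langle hZh'w,e\rangle|\ge\gamma$. Let $g=h\exp(\tau Z)h'$, where the pair is
chosen uniformly and $\tau$ is independent and uniform on $[0,\tau_0]$.

Put $e_j=O_jh_jZh'_jw_j/(\|O_j\||w_j|)$. Go through $j=1,\dots,p$, and select
$j$ if $e_j$ is at distance at least $\gamma$ from the span of the vectors
selected earlier. Let $E$ be the event that $d$ indices are selected. Until
this happens each index is selected with conditional probability bounded from
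below, so $\PP(E)\to1$. On $E$, condition on everything except the $d$ selected
$\tau_j$. As a function of the variables $\|O_j\||w_j|\tau_j$, the sum has
partial derivatives $e_j+O(\tau_0)$. The selected $e_j$ are bounded, and their
determinant is at least $\gamma^d$ in absolute value. So for small $\tau_0$
this function is bi-Lipschitz with a uniform constant, which gives the
estimate.
\ep

\bp
(Theorem \ref{dimension}) We take $A\ge8/\beta$ large, and then $C_0$ large. In
particular $C\le\beta n/8$, and $|\log\|g\||\le C/4$ for the element $g$ of
Lemma \ref{random}. Given the scheme, we choose a large integer $p_1$ and a
small $\e_1<\min(\e_0,e^{-n})$ as required in Step 4, then a large $N$, and
finally an accepted measure $\nu$ to which Lemma \ref{lacunary} applies.

\step{Step 1: the random data.}
For $k\in\ZZ$ take independent copies $(u_k,s_k(\cdot),J_k)$ of the variables
of Lemma \ref{lacunary}, and put $s_k=s_k(J_k)$. For $q\in\ZZ$ take further
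independent copies $g_q$ of $g$. Let $\iE$ denote all these data except the
$J_k$. The indices $k=qR+l$ with $0\le l<R$ form \emph{stage} $q$, and
$u^q,s^q$ denote the corresponding $R$-tuples. Put
\[
H_q=b^{R(q+1)}g_q,\qquad v_k=H_qB_l(u^q)s_k .
\]
If $s_k\ne0$, the \emph{depth} of $k$ is $Ck+\log(1/|s_k|)$. It differs from
$\log(1/|v_k|)$ by at most $2C$, and it exceeds $Ck$ by a bounded amount. Let
$\Pi_i$ be the set of $k$ with depth in $[ni,n(i+1))$. Since $\e_1<e^{-n}$, at
most one value of $J_k$ puts $k$ into $\Pi_i$. Thus $\iE$ and $\Pi_i$ determine
$s_k$ and $v_k$ for $k\in\Pi_i$.

The number of indices with depth in a half-open interval of length $jC$, where
$j$ is an integer, is a sum of independent indicators. Its mean is
$j\,\PP(s_0\ne0)\in[j/2,j]$. In particular $\EE|\Pi_i|\le A$.

\step{Step 2: most $i$ are good.}
Given $\iE$ and $(\Pi_j)_{j<i}$, the $J_k$ are independent. Draw an independent
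sample from this conditional law, and let $\Pi'_i$ be the resulting copy of
$\Pi_i$. An index $k\in\Pi_i$ lies in $\Pi_i'$ with conditional probability
$1/(N-J_k+1)$. Given $\iE$ and $J_k$, any other index lies in $\Pi_i$ with
probability at most $1/N$, and the same is true for $\Pi_i'$. Summing over $k$,
the probability that some stage contains two elements of $\Pi_i$, or meets both
$\Pi_i$ and $\Pi_i'$, is at most
\begin{equation}\label{share}
A(2R+1+\log N)/N\le e^{-dn}
\end{equation}
when $N$ is large.

Call $\Pi_i$ \emph{regular} if the following hold. It has at most $A^2$
elements, and they lie in distinct stages. Some of them have depth less than
$ni+\beta n$, and for these the event $E$ of Lemma \ref{random} occurs, with
$O=b^{R(q+1)}$ and $w=B_l(u^q)s_k$. The $g_q$ are independent of all other
data. So by Step 1 and (\ref{share}), $\Pi_i$ is regular with probability at
least $1-\beta$, provided that $A$ is large in terms of $\beta$ and $G$.

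Call $\Pi_i$ and $\Pi'_i$ \emph{close} if there are
$\theta_k,\theta'_k\in\Theta$ with
\begin{equation}\label{close}
\Big|\sum_{k\in\Pi_i}\theta_kv_k-\sum_{k\in\Pi'_i}\theta'_kv'_k\Big|
\le e^{-n(i+1)+\beta n}.
\end{equation}
We bound the probability that both are regular and that they are close. If they
meet no common stage, we condition on everything except the $g_q$ belonging to
the elements of $\Pi'_i$ of depth less than $ni+\beta n$. Then we apply Lemma
\ref{random} for each choice of the $\theta_k$ and $\theta_k'$. Together with
(\ref{share}) this gives the bound
\[
e^{-dn}+|\Theta|^{2A^2}\big(c_0e^{-n+2\beta n+2C}\big)^d\le e^{-(1-5\beta)dn}.
\]
Call $\Pi_i$ \emph{light} if
\begin{equation}\label{light}
\PP\big(\Pi'_i\text{ is regular and close to }\Pi_i
\;\big|\;\iE,(\Pi_j)_{j\le i}\big)\le e^{-(1-6\beta)dn}.
\end{equation}
By Markov's inequality, $\Pi_i$ is regular but not light with probability at
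most $\beta$. The inequality
\begin{equation}\label{tail}
\sum_{j>i}\sum_{k\in\Pi_j}|v_k|\le e^{-n(i+1)+\beta n/2}
\end{equation}
also fails with probability at most $\beta$, since the left side has mean at
most $2Ae^{2C-n(i+1)}$.

Call $i$ \emph{good} if $\Pi_i$ is regular and light and (\ref{tail}) holds.
This has probability at least $1-3\beta$. Shifting the data by one stage
multiplies the vectors $v_k$ by $b^R$ and replaces $i$ by $i+R/A$. So by the
ergodic theorem, almost surely, for all large $m$ at least $(1-4\beta)m$ of the
numbers $0\le i<m$ are good.

\step{Step 3: a random point of $K$.}
Fix a large $Q$ and a point $x_Q\in K\cap W$, and put $\tH_Q=H_Q$. For
$q=Q,Q-1,\dots,0$ apply the rule to $x_q$, $u^q$, $s^q$ and
$L_q=H_{q-1}^{-1}\tH_q$. Denote its choices by $F_q$ and $\vartheta_{q-1}$, and
put
\[
x_{q-1}=F_q(x_q,s^q),\qquad\tH_{q-1}=\tH_q\,D_xF_q(x_q,s^q)^{-1}.
\]
Then $\tH_{q-1}$ equals $H_{q-1}\vartheta_{q-1}$ up to relative error
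$2e^{-2n}$. In particular the next $L_{q-1}$ is again admissible. Let
$Y=x_{-1}\in K\cap W$.

Given all the $g$'s and the data of the stages above $q$, both $x_q$ and $L_q$
are fixed. So the conditional expectation of the number of inactive indices in
stage $q$ is at most $\beta R/A$. By Azuma's inequality, the stages
$0,\dots,p-1$ contain more than $2\beta Rp/A$ inactive indices with probability
at most $\exp(-p\beta^2/(2A^2))$.

There is a constant $i_0$ such that $\Pi_i\subset[0,Am)$ whenever
$i_0\le i<m$. Call $i\ge i_0$ \emph{usable} if it is good and all elements of
$\Pi_i$ are active. By the above, there are $m_0$, independent of $Q$, and an
event $\iG$ of probability at least $1/2$ on which the following holds. For
every $m\ge m_0$ with $\lceil Am/R\rceil\le Q$, at least $(1-8\beta)m$ of the
numbers $i<m$ are usable.

\step{Step 4: comparing two outcomes.}
Let $i<m$ and $p_*=\lceil Am/R\rceil+p_1<Q$. Consider two outcomes with the
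same $\iE$, the same maps $F_0,\dots,F_{p_*}$ and the same $(\Pi_j)_{j<i}$. We
mark the second by primes. We claim:
\begin{itemize}
\item[$(**)$] If $i$ is usable in both outcomes and $|Y-Y'|\le e^{-nm}$, then
$\Pi_i$ and $\Pi_i'$ are close.
\end{itemize}

In this step $\Gamma$ denotes constants depending only on the scheme. If
$s_k\ne s_k'$ then $k$ has depth at least $ni$ in both outcomes. So regularity
and (\ref{tail}) give
\[
e^{C/4}\sum_k|v_k-v'_k|\le V:=e^{-ni+\beta n}.
\]
Let $p$ be the least integer with $RC(p+1)\ge n(i+1)$. Then $\Pi_i$ and
$\Pi'_i$ lie in the stages $0,\dots,p$, and $p\le p_*-p_1$. Put
$\Delta_q=x_q-x_q'$. As the $F_q$ are $\frac12$-Lipschitz in $x$,
\[
|\Delta_q|+|s^q-s'^q|\le\zeta:=2^{-p_1}\diam W+\Gamma\e_1\qquad(0\le q\le p).
\]
Taylor's formula at $(x_q,s^q)$ and part (iv) of Definition \ref{scheme} give
\begin{equation}\label{taylor}
\tH_{q-1}\Delta_{q-1}=\tH_q\Delta_q+\sum_k\vartheta_q(v_k-v_k')+E_q+E_q^*,
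\end{equation}
where $k$ runs over the active indices of stage $q$. (Note that the elements of
$\Theta$ are central in $G$.) The first and second order errors satisfy
\[
\sum_{q=0}^p|E_q|\le4e^{-2n}V,\qquad
|E_q^*|\le\Gamma e^{-RCq}\big(|\Delta_q|+|s^q-s'^q|\big)^2.
\]

We may assume $\zeta\le1$, so $|\tH_p\Delta_p|\le e^{C-n(i+1)}\le V$. As long
as $|\tH_q\Delta_q|\le3V$, we have
$|\Delta_q|+|s^q-s'^q|\le\min(\zeta,\Gamma Ve^{RCq})$, and hence
\[
|E_q^*|\le\Gamma\zeta^{1/2}V\,(Ve^{RCq})^{1/2}.
\]
Since $Ve^{RCp}\le e^{2n}$, the sum of these bounds over $q\le p$ is at most
$\Gamma\zeta^{1/2}V$. We choose $p_1$ and $\e_1$ so that this is at most
$e^{-2n}V$. Then (\ref{taylor}) and downward induction show that
$|\tH_q\Delta_q|\le3V$ for all $q\le p$.

Now sum (\ref{taylor}) over $0\le q\le p$. Use
$|\tH_{-1}\Delta_{-1}|\le e^{C-nm}$, and use (\ref{tail}) for the terms of
depth at least $n(i+1)$. With $\theta_k=\theta'_k=\vartheta_q$ for $k$ in stage
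$q$, the left side of (\ref{close}) is at most
\[
\big(2e^C+2e^{C/4+\beta n/2}+5\big)e^{-n(i+1)}\le e^{-n(i+1)+\beta n}.
\]
This proves $(**)$.

\step{Step 5: conclusion.}
Let $\Omega$ be an open set of diameter at most $e^{-nm}$, where $m\ge m_0$ and
$p_*<Q$. Condition on $\iE$. Fix the maps $F_0,\dots,F_{p_*}$ and the set
$\mathcal U$ of usable $i<m$, and consider the outcomes with these data and
with $Y\in\Omega$. Reveal the $\Pi_i$ in increasing order of $i$. If
$i\in\mathcal U$, then all values of $\Pi_i$ that are still compatible with
such an outcome are regular and light, and by $(**)$ any two of them are close.
Applying (\ref{light}) to one of them, we see that their total conditional
probability is at most $e^{-(1-6\beta)dn}$. Multiplying these bounds, and
summing over the maps and over $\mathcal U$, we obtain
\[
\PP(\iG\text{ and }Y\in\Omega)\le
2^m e^{\beta RC(p_*+1)}e^{-(1-6\beta)(1-8\beta)dnm}
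\le c\,e^{-(1-16\beta)dnm},
\]
where $c$ does not depend on $m$ or $Q$.

Take a finite cover of $K\cap W$ by open sets $\Omega_j$ of diameter less than
$e^{-nm_0}$, and then take $Q$ large enough. We get
$\frac12\le c\sum_j(e^n\diam\Omega_j)^{(1-16\beta)d}$. Since $K\cap W$ is
compact, the theorem follows.
\ep

\section{Self-similar sets}

Let $\varphi_1,\dots,\varphi_m$ be contracting similarities of $\RR^d$, and let
$K=\bigcup_i\varphi_i(K)$ be their attractor. No separation is assumed. We call
the compositions of the $\varphi_i$ \emph{words}.

\begin{thm}\label{selfsim}
If the linear parts of the $\varphi_i$ form an irreducible family and
$\dim K<d$, then $K$ is measured. In particular, every self-similar subset of
$\RR$ of dimension less than $1$ is measured.
\end{thm}

A singleton is measured by the counting measure, and otherwise $K$ is perfect.
So by Theorem \ref{criterion} it suffices to prove the following.

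\begin{thm}\label{ssescape}
Under the same assumptions $K$ escapes from itself.
\end{thm}

Let $S$ be the semigroup of linear parts of words, and let $G$ be the closed
group of linear similarities generated by $S$.

\begin{lem}\label{dense}
For every $\e>0$, every $g\in G$ of sufficiently small norm is within
$\e\|g\|$ of an element of $S$. If $G$ is discrete, then every $g\in G$ of
sufficiently small norm belongs to $S$.
\end{lem}

\bp
Give the group $\RR\times O(d)$ of linear similarities a bi-invariant metric,
and fix $a\in S$. The function $\dist(a^kg,S)$ is nonincreasing in $k$ and
$1$-Lipschitz in $g$. Let $G'$ be the set of $g\in G$ for which it tends to
$0$. This set is closed and contains $S$. For arbitrarily large $k$ the
orthogonal part of $a^k$ is close to the identity, and then $a^{2k}gg'$ is
close to $(a^kg)(a^kg')$. So $G'$ is a semigroup.

For $h\in S$ choose $k_p$ so that the sequence $h^pa^{-k_p}$ is bounded.
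Comparing two close terms, we find $p\ge2$ and $k\ge1$ with $h^p$ as close to
$a^k$ as we wish. Then $a^kh^{-1}$ is close to $h^{p-1}$, so $h^{-1}\in G'$.
Hence $G'=G$. The convergence is uniform on the compact set
$\{g\in G:\|a\|\le\|g\|\le1\}$, and both statements follow.
\ep

\bp
(Theorem \ref{ssescape}, $G$ not discrete) Choose $\beta$ with
$\dim K<(1-16\beta)d$. Let $A$ and $C_0$ be given by Theorem \ref{dimension},
and put $\delta=\beta/(2A)$. Suppose that for some piece $U$ there are
$\eta$-diffuse measures satisfying (\ref{stay}) for every $\eta$. We construct
a scheme accepting all of them, which is a contradiction.

Choose a word $\varphi$ with $\varphi(K)\subset U$, whose linear part $b$ has
norm $e^{-C}$ with $C\ge\max(C_0,2/\beta)$. By Lemma \ref{dense} there are
$R_0$ and a finite set $\Psi$ of words such that, for every $L'\in G$ with
$|\log\|L'\|+R_0C|\le C$, some $f\in\Psi$ satisfies $Df\approx L'$. Let $R$ be
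a large multiple of $A$, let $W\supset K$, $\e_0=1$, $\Theta=\{I\}$ and
$B_l(u)=b^{l-R}$.

The rule is as follows. Start from $y=x$. For $l=R-1,\dots,R_0$, replace $y$ by
$\varphi(y)+u_l+s_l$ if this point is in $K$, in which case $l$ is active, and
by $\varphi(y)$ otherwise. Finally apply a word $f\in\Psi$ with
$Df\approx Lb^{R_0-R}$. For each $u$ this produces at most $2^R|\Psi|$ affine
maps $F$, which is at most $e^{\beta RC}$ for large $R$. We have
$D_xF\approx L$ and $D_{s_l}F=D_xF\,b^{l-R}$ for active $l$. In step $l$ the
point $\varphi(y)\in U$ is independent of $(u_l,s_l)$. So by (\ref{stay}) the
expected number of inactive indices is at most $R_0+\delta R$, which is at most
$\beta R/A$ for large $R$.
\ep

If $G$ is discrete, the derivatives cannot be varied continuously. Instead we
insert many translations at the same scale.

\medskip

\bp
(Theorem \ref{ssescape}, $G$ discrete) Implicit constants depend only on the
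maps $\varphi_i$. By Lemma \ref{dense} there is $C_1$ such that every $g\in G$
with $\|g\|\le e^{-C_1}$ is the linear part of a word $\varphi_g$. By
irreducibility and compactness, finitely many $h\in G$ suffice to make
$\sum_h(hw)(hw)^T$ uniformly positive definite for unit vectors $w$. As $G$
contains a contraction and is discrete, there is therefore $\gamma>0$ such that
for every $w\ne0$ the sum
\[
M(w)=\sum_{g\in G,\ \gamma\le|gw|\le1}(gw)(gw)^T
\]
has $O(1)$ terms and is uniformly positive definite. Put $M(0)=0$.

We choose a large integer $n$, then a large integer $c\ge n$, and then a small
$\delta$. Suppose again that for some piece $U$ there are $\eta$-diffuse
measures satisfying (\ref{stay}) for every $\eta$. Let $\varphi$ be a word with
$\varphi(K)\subset U$. Every sufficiently long word has the same linear part as
some $\varphi\circ\varphi_g$. Hence
\[
K\subset U+T\quad\text{for a finite set }T.
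\]
Take $b\in G$ with $\|b\|=e^{-C}$, where $C$ is large. Put
$G_C=\{g\in G:e^{-C}<\|g\|\le1\}$ and $R=c|G_C|$. Note that $|G_C|$ is
comparable to $C$.

Apply Lemma \ref{lacunary} with $\e_1=1/4$ and $N$ much larger than $R$ to one
of our measures $\nu$. Let $J'$ be an independent copy of $J$, put
$s=(s(J)-s(J'))/2$, and replace $u$ by $u+(s(J)+s(J'))/2$. Then $\nu$ is the
law of $u+\sigma s$, where $\sigma$ is an independent fair sign. We have
$\PP(s\ne0)\ge1/4$, the nonzero values of $|s|$ are bounded away from $0$, and
$\PP(\gamma r\le|s|\le r)=O(1/N)\le1/R$ for every $r$.

For $1\le q\le Q$ and $1\le l\le R$ take independent copies
$t_{q,l}=u_{q,l}+\sigma_{q,l}s_{q,l}$, and take independent $g_q$ uniform on
$G_C$. Let $\iE$ denote all data except the signs, and put
\[
H_q=b^qg_q,\qquad v_{q,l}=H_qs_{q,l},\qquad Y^*=\sum_{q,l}\sigma_{q,l}v_{q,l}.
\]
Let $\mathsf H_i(\cdot)$ denote Shannon entropy with respect to the dyadic
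cubes of side $2^{-i}$, conditional on $\iE$. Put
$i_*=\lfloor CQ/\log2\rfloor$. We estimate $\mathsf H_{i_*}(Y^*)$ from both
sides as $Q\to\infty$.

\step{Lower bound.}
Let $r=2^{-i}/\sqrt c$. Let $Z_i$ be the part of the sum $Y^*$ formed by the
terms with $\gamma r\le|v_{q,l}|\le r$, and let $r^2\Sigma_i$ be its covariance
matrix given $\iE$. The sets $b^qG_C$ $(q\in\ZZ)$ partition $G$. So
$\EE\Sigma_i=c\,\EE M(s/r)$ for all $0\le i\le i_*$, apart from a number of
exceptions bounded independently of $Q$. In the same way, $Z_i$ has $O(c)$
terms on average.

The contributions of different $q$ to $\Sigma_i$ are independent. Given $g_q$,
the number of terms from $q$ is binomial with mean at most $1$, so its second
moment is at most twice its mean. Hence the entries of $\Sigma_i$ have variance
$O(c)$. Thus with probability $1-O(1/c)$ the matrix $\Sigma_i/c$ lies in a
fixed compact set of positive definite matrices.

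For such $\iE$ the variable $2^iZ_i$ is a sum of independent centred terms of
size at most $c^{-1/2}$. By the central limit theorem its law is, for large
$c$, uniformly close to a Gaussian with covariance in this compact set. So the
entropy of $Z_i$ at scale $2^{-i-n}$, conditioned on scale $2^{-i}$, is at
least $dn\log2-O(1)$. This conditional entropy is concave in the law, and a
translation changes it by $O(1)$. As $Y^*-Z_i$ is independent of $Z_i$ given
$\iE$, we get $\mathsf H_{i+n}(Y^*)-\mathsf H_i(Y^*)\ge dn\log2-O(1)$. Summing
over the multiples $i$ of $n$,
\begin{equation}\label{lower}
\mathsf H_{i_*}(Y^*)\ge\big(d-O(1/n)\big)CQ-o(Q).
\end{equation}

\step{Upper bound.}
Call $q$ \emph{used} if $\|g_q\|\ge e^{-C+C_1}$. This fails with probability
$O(1/C)\le\delta$. If $q'<q$ are used, then $\|H_{q'}^{-1}H_q\|\le e^{-C_1}$.

Start from a fixed point of $K$ and go through the used $q$ in decreasing
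order. For $l=1,\dots,R$ write the current point as $y+a_{q,l}$ with $y\in U$
and $a_{q,l}\in T$. If $y+t_{q,l}\in K$, move there and call $(q,l)$
\emph{active}; otherwise do not move. After these $R$ steps apply
$\varphi_g$ with $g=H_{q'}^{-1}H_q$, where $q'$ is the next used index, or with
$g=H_q$ if there is none. We arrive at a point
\[
Y=y_0+\sum_{(q,l)\text{ active}}H_q(t_{q,l}-a_{q,l})\in K,
\]
where $y_0$ depends only on $\iE$.

Given $\iE$, the difference $Y^*-Y$ is determined by two kinds of information.
First, for each $(q,l)$ we record whether it is active, and if it is not, we
record $\sigma_{q,l}$. A pair is inactive with probability at most $2\delta$,
so this symbol has entropy $O(\delta\log(1/\delta))$. Second, for each $q$ we
record the sum of the $a_{q,l}$ over the active pairs, which takes at most
$(R+1)^{|T|}$ values. The box dimension of $K$ equals $\dim K$ by \cite{Fa}.
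Therefore
\[
\mathsf H_{i_*}(Y^*)\le CQ\dim K+O\big(QR\,\delta\log(1/\delta)\big)
+Q|T|\log(R+1)+o(Q).
\]

We compare this with (\ref{lower}) and use $R=O(cC)$ to obtain
\[
d-\dim K\le O(1/n)+O\big(c\,\delta\log(1/\delta)\big)+\frac{|T|\log(R+1)}{C}.
\]
The first two terms are made small by the choice of $n$ and $\delta$, before
$U$ is given. The last one is made small by the choice of $C$. This contradicts
$\dim K<d$.
\ep

\section{Julia sets and Kleinian limit sets}

Here rational maps have degree at least $2$, and a Kleinian group is a
non-elementary discrete subgroup of $PSL_2(\CC)$, not necessarily finitely
generated. We discard the point $\infty$ if it belongs to the set.

\begin{thm}\label{julia}
Let $K\subset\CC$ be the Julia set of a rational map or the limit set of a
Kleinian group. Suppose that $\dim K<2$, and that $\dim K<1$ if $K$ lies in a
line. Then $K$ is measured.
\end{thm}

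We deduce this from a more general statement.

\begin{dfn}\upshape\label{conf}
Let $K\subset\FF$ be closed. Let $\Phi$ be a family of $\FF$-analytic maps with
nonvanishing derivative, defined on open subsets of $\FF$. Suppose that $\Phi$
is closed under composition and that its members map points of $K$ to points of
$K$. We call $K$ a \emph{nonlinear conformal set} if, for some such $\Phi$ and
some $z\in K$, the following hold.
\begin{enumerate}[(i)]
\item The points $f(z)$ $(f\in\Phi)$ are dense in $K$. For all but countably
many $y\in K$, the closure of $\{f(y):f\in\Phi\}$ contains $z$.
\item Some $\psi\in\Phi$ fixes $z$ with multiplier $\lambda$, $|\lambda|<1$. We
fix a \emph{Koenigs chart}, that is, a coordinate disc about $z$ in which $z=0$
and $\psi(w)=\lambda w$.
\item In this chart $K$ contains $d+1$ affinely independent points.
\item Some $f\in\Phi$ maps $z$ into the chart and, in the chart, is not affine
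near $z$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{nonlinear}
Every nonlinear conformal set $K\subset\FF=\RR^d$ with $\dim K<d$ is measured.
\end{thm}

There is a new difficulty here: omitting a translation changes the derivatives
at the later steps. So after one failure we must discard all $R$ steps, and
therefore $R$ has to be fixed before $U$ is known. This is possible because, by
the next lemma, derivatives can be adjusted to precision $e^{-2n}$ while
contracting only by $e^{-O(n)}$. Let $V$ be a small disc about $z$ in the chart
(an interval if $\FF=\RR$).

\begin{lem}\label{steer}
For every $\alpha>0$ there is an integer $\kappa$ such that the following holds
for all large $n$. There are a set $\Theta\subset\{|\lambda|\le|\theta|\le1\}$
with $|\Theta|\le e^{\alpha n}$ and a set $\Psi\subset\Phi$ with
$|\Psi|\le e^{\kappa n}$, such that all maps $\psi^j\circ f$ $(j\ge0,\
f\in\Psi)$ are contractions from $V$ into $B(z,e^{-3n})$. Moreover, for every
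$y\in V$ and $L\in\FF^*$ with $|L|\le e^{-\kappa n}$ there are $\theta\in\Theta$,
$j\ge0$ and $f\in\Psi$ with
\[
|\theta\,(\psi^j\circ f)'(y)-L|\le e^{-2n}|L|.
\]
\end{lem}

We use a theorem of Feng and Wu \cite[Thm 1.2]{FW}. Let $E\subset\RR^d$ be
compact and not a singleton. Suppose that for some $c>0$ the convex hull of
$E\cap B(x,r)$ contains a ball of radius $cr$ whenever $x\in E$ and
$0<r\le\diam E$. Then some finite sum $E+\dots+E$ has nonempty interior.

\medskip

\bp
(Lemma \ref{steer}) We work in the chart, and in the real case we extend the
maps to complex neighbourhoods. There is $f_*\in\Phi$ with $f_*''(0)\ne0$.
Indeed, let $f$ be as in (iv). As $0$ is not isolated in $K$, by (i) there is
$h\in\Phi$ with $f''(h(0))\ne0$, and then $h$ or $f\circ h$ will do. Let $D$ be
a complex disc about $0$ on which $f_*$ and $\ell=\log(f_*'/f_*'(0))$ are
univalent. Composing $f_*$ with a power of $\psi$, we may assume that
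$f_*(D)\subset D$.

Choose $h_0,\dots,h_d\in\Phi$ with the $h_j(0)$ affinely independent, and put
$f_j=\psi^k\circ h_j\circ\psi^k$ for a large fixed $k$. These are univalent
contractions of $D$. Their attractor $Z$ lies in a disc of radius
$O(|\lambda|^k)$ about $0$, and it contains points $\lambda^k(h_j(0)+o(1))$.
Let $f_\omega$ be any composition of the $f_j$. By the Koebe distortion
theorem, $(\ell\circ f_\omega)'$ is constant on this small disc up to a factor
$1+O(|\lambda|^k)$. So the convex hull of $\ell(f_\omega(Z))$ contains a ball
of radius comparable to its diameter. Lengthening $\omega$ by one letter
changes this diameter by a bounded factor. Hence the theorem of Feng and Wu
applies to $\ell(Z)$, and the sum of some number $M_0$ of copies of $\ell(Z)$
has interior in $\FF$.

Put $\rho=e^{-3n}$. Let $\TT=\FF^*/\langle\lambda\rangle$, a compact abelian
group of dimension $d$, and let $\mathcal N(\cdot)$ denote the covering number
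at scale $\rho$ in $\TT$. Consider all $\omega$ of a fixed length $O(n)$, so
large that the points $f_\omega(0)$ are $\rho$-dense in $Z$. Let
$\Sigma\subset\TT$ consist of the classes of the numbers $f_\omega'(0)$ and
$(f_*\circ f_\omega)'(0)$. The quotient of these two is $f_*'(f_\omega(0))$.
Therefore the product sets $T_j=\Sigma^{2^jM_0}$ satisfy
$\mathcal N(T_jT_j^{-1})\ge c\rho^{-d}$, with $c$ independent of $n$. The Ruzsa
triangle inequality \cite[Lemma 2.6]{TV}, applied in a finite subgroup of mesh
about $\rho$, gives
\[
\mathcal N(T_{j+1})^2\ge c\,\mathcal N(T_j)\,\mathcal N(T_jT_j^{-1}).
\]
By induction $\mathcal N(T_j)\ge c_j\rho^{-d(1-2^{-j})}$. Fix $j$ with
$3d2^{-j}<\alpha$, and put $M=2^jM_0$. The $\rho$-neighbourhood of $\Sigma^M$
has Haar measure at least $c\rho^{d2^{-j}}$. Choosing $O(n\rho^{-d2^{-j}})$
independent uniform points of $\TT$, we find a set $\Theta$ with
$|\Theta|\le e^{\alpha n}$ for which $\Theta\Sigma^M$ is $O(\rho)$-dense in
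$\TT$. We represent its elements in $\{|\lambda|\le|\theta|\le1\}$.

Take $k_1$ with $|\lambda|^{k_1}$ comparable to $e^{-4n}$. Let $\Psi$ consist
of the maps
\[
f=\psi^{k_1}\circ\phi_1\circ\psi^{k_1}\circ\dots\circ\phi_M\circ\psi^{k_1},
\]
where each $\phi_i$ is one of the maps $f_\omega$, $f_*\circ f_\omega$ above.
There are $e^{O(n)}$ of them. By Koebe's theorem again,
\[
f'=\lambda^{(M+1)k_1}\prod_i\phi_i'(0)\cdot\big(1+O(e^{-4n})\big)
\quad\text{on }V,
\]
and $|f'|\ge e^{-O(n)}$. Passing back to the original coordinate multiplies the
derivative of $\psi^j\circ f$ at $y$ by a factor which, up to $1+O(e^{-4n})$,
depends only on $y$ and is bounded away from $0$ and $\infty$. So we can choose
$\theta$ and $f$ to match $L$ modulo powers of $\lambda$ with relative error
$O(\rho)$. If $\kappa$ is large, the missing power of $\lambda$ is nonnegative.
\ep

\bp
(Theorem \ref{nonlinear}) By (i)--(iii), $K$ is perfect. Let $X$ be the closure
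of $K\cap V$. By Theorem \ref{criterion} it is enough to show that $X$ escapes
from every compact $K_1\subset K$.

Choose $\beta$ with $\dim K<(1-16\beta)d$. Let $A$ and $C_0$ be given by
Theorem \ref{dimension} for $G=\FF^*$, and let $\kappa$ be given by Lemma
\ref{steer} for $\alpha=\beta/A^2$. Put $R_0=\kappa A+2$, let
$R\ge2AR_0/\beta$ be a multiple of $A$, and put $\delta=\beta/(4AR)$. Suppose
that for some piece $U$ of $X$ there are $\frac1j$-diffuse measures $\nu_j$ on
a fixed ball with $\nu_j(K_1-x)\ge1-\delta$ for all $x\in U$. We may assume
that $U$ is a piece of $K$, and that $\nu_j$ converges weakly to some
$\nu_\infty$.

The set $E$ of points of $K$ that no member of $\Phi$ maps into $V$ is closed
and countable. As $U$ is uncountable, $\nu_\infty(E-x_0)=0$ for some
$x_0\in U$. Shrink $U$ around $x_0$, remove a small open neighbourhood of $E$
from $K_1$, and discard finitely many $j$. We obtain a compact set
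$K_0\subset K\setminus E$ with
\begin{equation}\label{stay2}
\nu_j(K_0-x)\ge1-2\delta\quad\text{for all }j\text{ and all }x\in U.
\end{equation}
By compactness there are $r>0$ and finitely many members of $\Phi$ with the
following property. To every point $w$ within $r$ of $K_0$ we can assign one of
them, called its \emph{return map}, which maps $B(w,2r)$ into $V$. On these
balls the derivative, its reciprocal and the second derivative are uniformly
bounded.

Choose $h\in\Phi$ with $h(z)\in U$. For large $k$ the map
$\varphi=h\circ\psi^k$ sends $K\cap V$ into $U$. Put $b=\lambda^k$,
$C=-\log|b|$, $n=AC$ and $\e_0=e^{-3n}$, and let $W$ be the closed ball of
radius $\e_0$ about $z$. Take $\Theta$ and $\Psi$ from Lemma \ref{steer}.
Implicit constants below do not depend on $k$.

Given $u$, define the \emph{reference orbit} by $y_R=z$ and
\[
y_l=f_l(\varphi(y_{l+1})+u_l)\qquad(l=R-1,\dots,R_0),
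\]
where $f_l$ is the return map of $\varphi(y_{l+1})+u_l$. It is defined as long
as these points are within $r$ of $K_0$. Given also $x\in W$ and $s$, the
\emph{actual orbit} starts from $x$, uses the same maps $f_l$, and has
$u_l+s_l$ in place of $u_l$. The two orbits stay within $O(e^{-3n})$ of each
other.

If they are defined down to $l=R_0$, let $F_u(x,s)$ be the last point of the
actual orbit. Let $B_l(u)$ be the value of $D_{s_l}F_u/D_xF_u$ at $(z,0)$. The
nonlinearity $\varphi''/\varphi'$ is bounded on $V$ uniformly in $k$, so this
quotient equals $B_l(u)(1+O(e^{-3n}))$ at every $(x,s)$. Also
$\log|B_l(u)|=C(R-l)+O(1)$. In all other cases put $B_l(u)=b^{l-R}$.

The rule is as follows. Suppose that $F_u$ is defined, and that along the
actual orbit every point $\varphi(y)+u_l+s_l$ lies in $K_0$. Then we apply
$F_u$ and declare the indices $l\ge R_0$ active. Otherwise we apply
$\psi^{k(R-R_0)}$, and no index is active. In both cases we reach a point of
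$K\cap V$. The quotient $L'$ of $L$ and the derivative so far satisfies
$|\log|L'|+R_0C|\le2C$, so $|L'|\le e^{-\kappa n}$. We finish with the map
$\psi^j\circ f$ given by Lemma \ref{steer} for $L'$; here $j=O(C)$. For each
$u$ this produces $O(Ce^{\kappa n})\le e^{\beta RC}$ maps. So for large $k$ we
have a scheme with $C\ge C_0$.

It remains to check that it accepts every $\nu_j$. Suppose that the actual
orbit has landed in $K_0$ at all steps above $l$. Then both orbits are defined
up to step $l$, and the current point $\varphi(y)\in U$ is independent of
$(u_l,s_l)$. By (\ref{stay2}) the first failure occurs at step $l$ with
probability at most $2\delta$. So the expected number of inactive indices is at
most $R_0+2\delta R^2\le\beta R/A$. Now Theorem \ref{dimension} contradicts the
choice of $\beta$.
\ep

\bp
(Theorem \ref{julia}) If $K$ lies in a round circle, then $K\cap(K-t)$ is
finite for $t\ne0$, so (\ref{sum}) works for any nonatomic probability measure
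$\mu$ on $K$. If $K$ lies in a line, we may assume that the line is $\RR$, and
we take $\FF=\RR$. The maps used below are then real near the points of $K$,
because $K$ is perfect. Moreover, a measure as in Lemma \ref{cantor} on $\RR$
has the same properties in $\CC$. In the remaining case we take $\FF=\CC$. It
suffices to verify Definition \ref{conf}.

For a Kleinian group let $\Phi$ be the group, and let $\psi$ be a loxodromic
element with attracting fixed point $z\ne\infty$ and repelling fixed point
$z^-$. Condition (i) holds because the action on the limit set is minimal. The
Koenigs coordinate is a M\"obius map sending $z^-$ to $\infty$. If (iii) failed
for $\FF=\CC$, then applying $\psi^{-1}$ would show that $K$ lies in a circle
or a line. For (iv) take $\psi^k\circ\gamma$ with $k$ large, where $\gamma$ is
an element of the group that maps neither $z$ nor $z^-$ to $z^-$.

For a rational map $T$ let $\Phi$ consist of the local inverse branches of its
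iterates. The forward orbits of the critical values form a countable set, which
contains only finitely many periodic points. Let $z\ne\infty$ be a repelling
periodic point outside this set. Passing to an iterate, we may assume that
$T(z)=z$, and we let $\psi$ be the inverse branch fixing $z$. Condition (i)
holds because backward orbits are dense in the Julia set. Eremenko and van
Strien \cite{ES} proved that if a piece of a Julia set lies in a smooth curve,
then the Julia set lies in a circle or a line. This gives (iii).

For (iv) we argue as in \cite{ES}. The inverse of the Koenigs coordinate
extends to a meromorphic function $P$ on $\CC$ with $P(w/\lambda)=T(P(w))$.
Take a branch of some $T^{-k}$ that maps $z$ to another point of the chart. If
it is affine, then $P(w)=P(aw+c)$ for some $a,c\ne0$. The functional equation
gives $P(w)=P(aw+c/\lambda)$ as well, so $P$ is periodic. By a theorem of Ritt
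\cite{Ri} (see \cite[Lemma 2]{ES}), $T$ is then a Latt\`es map, or is conjugate
to a power map or to plus or minus a Chebyshev polynomial. So its Julia set is
the sphere, a circle or an arc of a circle on the sphere. These cases were
either treated above or excluded by assumption.
\ep

\begin{rem}\upshape
Theorem \ref{nonlinear} also covers iterated function systems with arbitrary
overlaps. Consider finitely many real analytic contractions of a compact
interval with nonvanishing derivatives, and suppose that no analytic change of
coordinate makes all of them affine. Then their attractor is measured if its
dimension is less than $1$. Indeed, we may assume that it is not a singleton,
and then only (iv) needs checking. It holds because the Koenigs coordinate of
one of the maps extends to the whole interval.
\end{rem}

\section{Badly approximable numbers}

Let $X_M$ be the set of irrational numbers in $(0,1)$ all of whose partial
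quotients are at most $M$. The set of badly approximable numbers is
$\Bad=\ZZ+\bigcup_{M\ge2}X_M$. Like the set of Liouville numbers, it is a
Lebesgue nullset invariant under rational translations.

\begin{thm}\label{bad}
The set $\Bad$ is measured. However, it is null or non-$\sigma$-finite for the
Hausdorff measure $\iH^g$ of every gauge function $g$.
\end{thm}

M\'ath\'e \cite{Ma} constructed sets with these two properties, answering a
question from \cite{EK}. Theorem \ref{bad} shows that a classical set has them.

Recall that each $X_M$ with $M\ge2$ is Ahlfors regular, and that $\dim X_M<1$
is strictly increasing in $M$. Put $s=\dim X_2$.

\begin{lem}\label{rigid}
For every $M$ we have $\iH^s(X_2\cap(X_M-t))=0$ for all but countably many $t$.
\end{lem}

We use the following theorem of Benoist and Quint \cite[Cor 1.2]{BQ}: a proper
closed subset of $SL_2(\ZZ)\backslash SL_2(\RR)$ that is invariant under a
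Zariski dense subsemigroup of $SL_2(\RR)$ is finite. The idea of applying their
theory to M\"obius images of continued fraction Cantor sets is due to Simmons
and Weiss \cite{SW}, who proved a closely related statement for Bernoulli
measures.

\medskip

\bp
(Lemma \ref{rigid}) Let $\Gamma=PGL_2(\ZZ)$, so that
$\Gamma\backslash PGL_2(\RR)=SL_2(\ZZ)\backslash SL_2(\RR)$. Put
$\phi_a(x)=1/(a+x)$. The four maps $\phi_a\phi_{a'}$ with $a,a'\le2$ generate a
Zariski dense semigroup $\Lambda\subset SL_2(\ZZ)$, in which we include the
identity. The \emph{distortion} of a M\"obius map $f:[0,1]\to[0,1]$ is
$\max|f'|/\min|f'|$. Compositions of the $\phi_a$ have distortion at most $4$.

Suppose that $f$ has distortion at most $D$ and that $f([0,1])$ contains a
point $y=[0;a_1,a_2,\dots]\in X_M$. Let $\gamma=\phi_{a_1}\cdots\phi_{a_j}$,
with $j\ge0$ maximal such that $f([0,1])\subset\gamma([0,1])$. The distance of
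$y$ from the endpoints of its next cylinder is at least a constant, depending
on $M$, times the length of $\gamma([0,1])$. So $\gamma^{-1}f$ maps $[0,1]$
onto a subinterval of length bounded from below, with distortion at most $4D$.
The maps with these two properties form a compact set
$\Omega_D\subset PGL_2(\RR)$.

Let $Y=\{f\in\Omega_4:f(X_2)\subset X_M\}$. By the previous paragraph
$\Gamma Y\Lambda\subset\Gamma\Omega_{64}$. So the image of $\Gamma Y\Lambda$ in
the quotient is relatively compact and $\Lambda$-invariant, and hence finite.
Therefore $\Gamma Y\Lambda$ is closed and discrete in $PGL_2(\RR)$, and $Y$ is
finite.

Let $\tau$ be the translation by $t$. For $x\in X_2\cap(X_M-t)$ let
$\varphi_k\in\Lambda$ correspond to the first $2k$ partial quotients of $x$.
For $\iH^s$-a.e.\ such $x$, the proportion of $\varphi_k(X_2)$ lying in $X_M-t$
tends to $1$. Fix such an $x$. For large $k$ the construction above gives
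$f_k=\gamma_k^{-1}\tau\varphi_k\in\Omega_4$, and every limit point of $(f_k)$
is in $Y$. Thus $f_k=y_kh_k$ with $y_k\in Y$ and $h_k\to\mathrm{id}$. Writing
$\varphi_{k+1}=\varphi_k\phi$, we have
\[
y_{k+1}h_{k+1}=(\gamma_{k+1}^{-1}\gamma_ky_k\phi)(\phi^{-1}h_k\phi).
\]
The first factor on the right is in $\Gamma Y\Lambda$, so by discreteness it
equals $y_{k+1}$ for large $k$. Hence $h=\varphi_kh_k\varphi_k^{-1}$ is
eventually independent of $k$. Since
$h(x)=\varphi_k(h_k(\varphi_k^{-1}x))\to x$, we get $h(x)=x$. As
$\tau=\gamma_ky_k\varphi_k^{-1}h$, the map $\tau$ agrees at $x$ with a member
of the countable set $\Gamma Y\Gamma$. If $\tau\notin\Gamma Y\Gamma$, this
leaves only countably many possibilities for $x$.
\ep

\bp
(Theorem \ref{bad}) Define a translation invariant Borel measure by
\[
\mu(A)=\sup\{\iH^s(A\cap(X_2+T)):T\subset\RR\text{ countable}\}.
\]
Every translate of $X_2$ has positive and finite measure. By Lemma \ref{rigid}
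the set $S=\{t:\iH^s(\Bad\cap(X_2+t))>0\}$ is countable, and
$\mu(\Bad\setminus(X_2+S))=0$. So $\Bad$ is measured.

Now suppose that $\iH^g(\Bad)>0$. Then $\iH^g(X_M)>0$ for some $M$. Let $Z$ be
an Ahlfors regular Cantor set with $\dim X_M+\dim Z<\dim X_{M+1}$. By
\cite[Thm 3.3]{MS}, a bounded Ahlfors regular set of dimension less than $1$
has a bi-Lipschitz embedding into every Ahlfors regular set of larger
dimension. Applying this to $X_M\times Z$, we find uncountably many disjoint
bi-Lipschitz copies of $X_M$ in $X_{M+1}$. A Lipschitz map between subsets of
$\RR$ increases $\iH^g$ by at most a constant factor, so all these copies have
positive measure. Hence $\Bad$ is not $\sigma$-finite for $\iH^g$.
\ep

\section{Concluding remarks}

The main case we leave open is that of nullsets of full dimension. Is every
self-similar subset of $\RR$ of dimension $1$ and Lebesgue measure zero
measured? What about Julia sets and Kleinian limit sets of dimension $2$ and
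zero area? The arguments above derive only full dimension from the failure of
our sufficient condition, so they say nothing about these sets. We have not
treated reducible self-similar sets or self-affine sets either.

The measures given by Theorem \ref{criterion} depend on many choices. It would
be interesting to know when there is a canonical one, and whether invariance
under all isometries can be achieved. Finally, is there a necessary and
sufficient condition, in the spirit of Definition \ref{escape}, for a compact
set to be measured?

\end{document}
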